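\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\heading}[1]{\bigskip\begin{center}\textsc{#1}\end{center}\nopagebreak}

\begin{document}
\title{\textbf{Poincar\'e series of embedded filtrations in arbitrary codimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
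\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---}
For a subspace of an irreducible germ $X$ given by one equation, Lemahieu expressed the Poincar\'e series of an embedded filtration as a binomial times the series of $X$. We determine exactly when the corresponding product formula holds, for any number of equations and any divisorial valuations centred at the maximal ideal. For monomial valuations this proves the converse of a theorem of Hamm. We also extend the applications to monodromy. For every isolated hypersurface singularity in at most four variables, the series attached to an embedded resolution determines the zeta function of monodromy. For a function on an $n$-dimensional singularity of any codimension, resolved by a given toric modification with given multiplicities, the zeta function is determined by the series of the first $\lceil n/2\rceil$ powers of the ideal. This number is optimal.}}

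\heading{0. Introduction}

Poincar\'e series of multi-index filtrations go back to \cite{CDK}. Much of their interest comes from plane curves, for which they recover the Alexander polynomial \cite{CDG}. Lemahieu \cite{L} attached such a series $\cP^\nu_V$ to a subspace $V$ of a germ $X$ and to valuations $\nu$ on $X$. Her main theorem says that
\[\cP^\nu_V=(1-t^{\nu(h)})P^\nu_X\]
when $X$ is irreducible and $V$ is given by one equation $h$. From it she recovered the embedded topology of a plane curve, and the Newton polyhedron and zeta function of monodromy of a nondegenerate hypersurface. Campillo and Lemahieu \cite{CL} extended the formula to valuations with arbitrary centre, still for one equation, and Sigur\dh sson \cite{Sig} compared the filtration with intrinsic ones on nondegenerate surfaces. The work closest to ours is that of Hamm \cite[Theorem 1.1]{H}. For a complete intersection in $\C^d$ and the monomial valuations of its Newton polyhedron, he gave a sufficient condition for a product formula with one binomial for each equation.

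In Section 1 we give a necessary and sufficient condition for the product formula, for any irreducible $X$, any equations and any divisorial valuations centred at the maximal ideal (Theorem \ref{main}). For one-index filtrations such criteria are classical \cite{Si,St,VV}, and we borrow from there the idea of comparing Hilbert functions by an inequality. In Section 2 we deduce that Hamm's condition is necessary. For nondegenerate systems it becomes a condition on the Newton polyhedra alone, and we show that without it the polyhedra need not determine the series.

The other two sections concern monodromy. In Section 3 we drop nondegeneracy: in at most four variables, the series of an embedded resolution of any isolated hypersurface singularity determines its zeta function of monodromy and its topological zeta function (Theorem \ref{hyp}). We do not know whether this holds in five or more variables. In Section 4 we allow any dimension and codimension, and assume that there is a toric resolution. The ideal need not be a complete intersection and the product formula may fail. We show that the series of $\lceil n/2\rceil$ powers of the ideal give the zeta function in dimension $n$, and that fewer do not (Theorem \ref{toric}). Both sections read Riemann--Roch data from a Poincar\'e series, as was done for surface singularities in \cite{CHR}.

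\heading{1. The product formula for embedded filtrations}

Let $(X,o)$ be an irreducible complex analytic germ of positive dimension, with local domain $(\OO,\m)$. Let $\nu=(\nu_1,\dots,\nu_r)$ be $\Z$-valued valuations of its field of fractions, centred at $\m$. We write $\ee_j$ for the unit vectors of $\Z^r$, $\one_A=\sum_{j\in A}\ee_j$ and $\one=(1,\dots,1)$. For $v\in\Z^r$ and a subspace $V$ with ideal $\I$, put
\begin{gather*}
M(v)=\{g\in\OO\mid \nu(g)\geq v\},\qquad I(v)=(M(v)+\I)/\I,\\
\ell_V(v)=\dim \OO/(M(v)+\I).
\end{gather*}
We identify a function $\phi$ on $\Z^r$ with $\sum\phi(v)t^v$. The series of \cite{L} is then
\begin{equation}\label{def}
\cP^\nu_V=\frac{\prod_j(t_j-1)}{t_1\cdots t_r-1}\sum_{v\in\Z^r}\dim\frac{I(v)}{I(v+\one)}\,t^v
=-\prod_{j=1}^r(1-t_j^{-1})\cdot\ell_V .
\end{equation}
For $\I=0$ we get $\ell_X$ and $P^\nu_X$.

Let $\mathcal F$ be the group of functions $\phi:\Z^r\to\Z$ such that $\phi(0)=0$ and $\phi(v)$ does not change when the negative entries of $v$ are replaced by $0$. It contains $\ell_V$. If $q\in\Z^r_{>0}$, then $t^q$ preserves $\mathcal F$, and $1-t^q$ is invertible on $\mathcal F$ with inverse $\sum_{n\geq0}t^{nq}$, the sum being finite at every $v$. For a nonempty $S\subset\{1,\dots,r\}$ put
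\[P^S\phi=-\prod_{j\in S}(1-t_j^{-1})\cdot\phi|_{\Z^S}.\]
Thus $P^S\ell_V$ is the Poincar\'e series for the valuations $\nu_j$, $j\in S$.

\begin{definition}
A valuation $\nu_j$ is \emph{adic} if every power of $\m$ contains the ideal $\{\nu_j\geq n\}$ for some $n$.
\end{definition}

\noindent Divisorial valuations centred at $\m$ are adic, since by Izumi's theorem they are bounded by a constant times the $\m$-adic order \cite{Iz,R}. The second part of the next lemma is the usual projection formula (compare \cite{CDG2}), here for embedded filtrations.

\begin{lemma}\label{proj}
A function $\phi\in\mathcal F$ is determined by the series $P^S\phi$. If the valuations are adic and $r\geq2$, then setting $t_j=1$ in $\cP^\nu_V$ gives the series for the valuations other than $\nu_j$. Hence, for adic valuations, $\cP^\nu_V$ determines $\ell_V$.
\end{lemma}

\begin{proof}
Suppose $\phi\neq0$. Take a minimal $v\geq0$ with $\phi(v)\neq0$, and let $S=\{j\mid v_j>0\}$. The coefficient of $t^{v-\one_S}$ in $P^S\phi$ is $\pm\phi(v)\neq0$. This proves the first assertion.

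For the second take $j=r$, fix $v'\in\Z^{r-1}$ and put
\[c(n)=-\sum_{A\subset\{1,\dots,r-1\}}(-1)^{\#A}\ell_V(v'+\one_A,n).\]
The coefficient of $t^{(v',n)}$ in $\cP^\nu_V$ is $c(n)-c(n+1)$. For $n\leq0$, $c(n)$ is the coefficient of $t^{v'}$ in the series for $\nu_1,\dots,\nu_{r-1}$. For $n\gg0$, all ideals $M(v'+\one_A,n)$ equal $\{\nu_r\geq n\}$, so $c(n)=0$. The sum over $n$ is therefore finite and equals $c(0)$.
\end{proof}

We will use the graded ring
\[G=\bigoplus_{v\in\Z^r}M(v)/M(v+\one).\]
For $h\neq0$, let $h^*$ be the class of $h$ in degree $\nu(h)$.

\begin{theorem}\label{main}
Let $\I=(h_1,\dots,h_k)$ with $h_i\in\m\setminus\{0\}$, and put $q_i=\nu(h_i)$. Then, coefficientwise,
\begin{equation}\label{ineq}
\prod_{i=1}^k(1-t^{q_i})^{-1}\cdot\ell_V\ \geq\ \ell_X .
\end{equation}
Consider the product formula
\begin{equation}\label{product}
\cP^\nu_V=(1-t^{q_1})\cdots(1-t^{q_k})\,P^\nu_X .
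\end{equation}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $h_1^*,\dots,h_k^*$ is a regular sequence in $G$;
\item[(b)] equality holds in \eqref{ineq};
\item[(c)] the product formula holds for every nonempty subset of $\nu$.
\end{enumerate}
If the valuations are adic, for instance divisorial, these conditions are equivalent to the single identity \eqref{product}.
\end{theorem}

\noindent For $k=1$ condition (a) always holds, because $\nu(gh)=\nu(g)+\nu(h)$. This gives back \cite[Theorem 1]{L}.

\begin{proof}
Put $J_i(v)=M(v)+(h_1,\dots,h_i)$ and $\ell_i(v)=\dim\OO/J_i(v)$. Let $\delta_i(v)$ be the dimension of the kernel of
\[h_i:\ \OO/J_{i-1}(v-q_i)\longrightarrow\OO/J_{i-1}(v).\]
The cokernel is $\OO/J_i(v)$, so $\ell_i=(1-t^{q_i})\ell_{i-1}+\delta_i$. In particular $\delta_i\in\mathcal F$, and by induction
\[\prod_{i=1}^k(1-t^{q_i})^{-1}\cdot\ell_V=\ell_X+\sum_{i=1}^k\ \prod_{l\leq i}(1-t^{q_l})^{-1}\cdot\delta_i .\]
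The $i$-th summand is at least $\delta_i\geq0$. This proves \eqref{ineq} and shows that (b) means $\delta_1=\dots=\delta_k=0$.

Let $G_i=\bigoplus_v J_i(v)/J_i(v+\one)$, a quotient of $G=G_0$. If $\delta_i=0$, then $h_i^*$ is clearly injective on $G_{i-1}$. Conversely, suppose it is injective and let $gh_i\in J_{i-1}(v)$. For large $n$ we have $g\in J_{i-1}(v-q_i-n\one)=\OO$. As long as $n\geq1$, the class of $g$ in this degree is killed by $h_i^*$, so we may lower $n$ by one. Hence $g\in J_{i-1}(v-q_i)$ and $\delta_i=0$.

Moreover, $\delta_i=0$ implies $G_i=G_{i-1}/h_i^*G_{i-1}$. Indeed, an element of degree $v$ in the kernel of $G_{i-1}\to G_i$ is represented by some $gh_i\in J_{i-1}(v)$, and then $g\in J_{i-1}(v-q_i)$. By induction on $i$, (a) is equivalent to the vanishing of all $\delta_i$, and so to (b).

Finally, let $\phi=\ell_V-\prod_i(1-t^{q_i})\ell_X\in\mathcal F$. Condition (b) says that $\phi=0$. The restriction of $t^{q}\psi$ to $\Z^S$ is $\prod_{j\in S}t_j^{q_j}\cdot\psi|_{\Z^S}$ for all $\psi\in\mathcal F$ and $q\geq0$. So (c) says that $P^S\phi=0$ for all $S$. Lemma \ref{proj} gives the equivalence of (b) and (c). For adic valuations it also shows that (c) follows from \eqref{product} by setting variables equal to $1$.
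\end{proof}

\begin{remark}
For $k\geq2$ there is always a divisorial valuation for which \eqref{product} fails. Take a log resolution of $\m h_1h_2$, a general point $p$ of a divisor $\{z=0\}$ over $o$, and $\nu=\operatorname{ord}_p$. Then $G$ embeds in the graded ring of the tangent space at $p$, and $h_i^*=c_iz^{q_i}$ for $i=1,2$, with $c_i\in\C^*$. So $h_2^*$ is nilpotent modulo $h_1^*$.
\end{remark}

The next two examples show that neither hypothesis on the valuations can be removed from the last assertion of Theorem \ref{main}.

\begin{example}
Let $X=\{xy=zw\}\subset\C^4$ and $\I=(x,z)$. Let $\nu_1$ be the $\m$-adic order. Choose a divergent $\varphi\in\C[[x,z]]$ without constant term, and let $\nu_2(g)$ be the order of $g$ after the substitution $y=z\varphi$, $w=x\varphi$. This is finite for $g\neq0$, since a formal root of a nonzero convergent series converges. For $v\geq0$ we have
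\[\ell_X(v)=\ell_X(v_1,0)+\ell_X(0,v_2)-\binom{\min(v_1,v_2)+1}{2},\]
so $P^\nu_X=(1-t_1t_2)^{-2}$. Using $y-z\varphi'$ and $w-x\varphi'$ for long truncations $\varphi'$ of $\varphi$, we find $M(v)+\I=\m^{\max(v_1,1)}+\I$ for $0\neq v\geq0$. Thus $\cP^\nu_V=1$ and \eqref{product} holds. It fails for $\nu_1$ alone, where the two sides are $(1-t)^{-2}$ and $(1-t^2)(1-t)^{-2}$. \hfill$\square$
\end{example}

\begin{example}
If $r=2$ and only $\nu_1$ is centred at $\m$, the coefficient of $t^v$ is defined as $\dim I(v)/I(v+\ee_1)-\dim I(v+\ee_2)/I(v+\one)$, see \cite{CL}. In $\C^5$ take $h_i=z_i+x_0x_i$ for $i=1,2$. Let $\nu_1$ be the $\m$-adic order and $\nu_2$ the order along $\{z_1=z_2=0\}$. For $v\geq0$ we have
\[I(v)=x_0^{v_2}\big((x_0,x_1,x_2)^{v_1}\cap(x_1,x_2)^{v_2}\big)\subset\C\{x_0,x_1,x_2\}.\]
Hence $\cP^\nu_V=(1-t_1)^{-1}(1-t_1t_2)^{-2}=(1-t_1)^2P^\nu_X$, which is \eqref{product}. But (a) fails, because $x_1h_2-x_2h_1\in M(2,1)$ while $x_1\notin M(1,1)+(h_1)$. \hfill$\square$
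\end{example}

\heading{2. Embedded filtrations for monomial valuations}

From now on $X=\C^d$. In this section the $\nu_j$ are monomial valuations with positive weights. We put $w_b=\nu(x_b)$, so that $P^\nu_X=\prod_{b=1}^d(1-t^{w_b})^{-1}$.

For a nonempty $A\subset\{1,\dots,r\}$, let $h_{i,A}$ be the sum of the terms $c_mx^m$ of $h_i$ with $\nu_j(x^m)=\nu_j(h_i)$ for all $j\in A$. It is a polynomial, possibly zero. Let $Z_A\subset\C^d$ be the zero set of $h_{1,A},\dots,h_{k,A}$.

\begin{theorem}\label{monomial}
For every ideal $\I$, the quotient $\cP^\nu_V/P^\nu_X$ is a polynomial. For $\I=(h_1,\dots,h_k)$ as in Theorem \ref{main}, it equals $\prod_i(1-t^{q_i})$ if and only if
\begin{equation}\label{hamm}
\operatorname{codim}Z_A\geq k+1-\#A\qquad\text{for all nonempty }A\subset\{1,\dots,r\}.
\end{equation}
In particular, \eqref{product} holds if and only if it holds for every nonempty set of at most $k$ of the valuations.
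\end{theorem}

\noindent Condition \eqref{hamm}, its sufficiency for the valuations of a Newton polyhedron, and the homogenisation used below are due to Hamm \cite{H}. The new point is necessity.

\begin{proof}
Sending the class of $x^m$ in degree $v$ to $y^mu^{\nu(x^m)-v}$ identifies monomial bases, and gives
\[G=\C[y_1,\dots,y_d,u_1,\dots,u_r]/(u_1\cdots u_r),\qquad\deg y_b=w_b,\quad\deg u_j=-\ee_j.\]
The module $\bigoplus_v I(v)/I(v+\ee_1)$ is cyclic over $G/u_1G=\C[y,u_2,\dots,u_r]$. The degrees of these variables lie in an open half-space. By a finite graded free resolution, the Hilbert series of the module is a Laurent polynomial $K$ times that of $G/u_1G$. Multiplying by $\prod_{j\geq2}(1-t_j^{-1})$ and using \eqref{def}, we get $\cP^\nu_V=KP^\nu_X$. As $K$ is then a power series, it is a polynomial.

The ring $G$ is Cohen--Macaulay of pure dimension $d+r-1$. Its part of degree $0$ is $\C$, so every proper homogeneous ideal lies in $(y,u)$. Regularity of a homogeneous sequence can therefore be tested at the origin. It follows that $h_1^*,\dots,h_k^*$ is regular if and only if its zero set in $\operatorname{Spec}G$ has dimension at most $d+r-1-k$.

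Now $\operatorname{Spec}G$ is the union, over nonempty $A$, of the strata where $u_j=0$ exactly for $j\in A$. On such a stratum put $y'_b=y_b\prod_{j\notin A}u_j^{\nu_j(x_b)}$. Then $h_i^*$ is a unit times $h_{i,A}(y')$, so the zero set in this stratum is isomorphic to $Z_A\times(\C^*)^{r-\#A}$. The dimension bound is thus \eqref{hamm}, and Theorem \ref{main} applies. The last assertion holds because \eqref{hamm} is empty for $\#A>k$.
\end{proof}

Call $h_1,\dots,h_k$ \emph{nondegenerate} if, for every positive weight $\omega$ and every $T\subset\{1,\dots,k\}$, the $\omega$-initial forms of the $h_i$, $i\in T$, define a smooth subscheme of $(\C^*)^d$ of codimension $\#T$, possibly empty. This holds for general coefficients. Let $\Gamma_i$ be the Newton polyhedron of $h_i$. For $A\subset\{1,\dots,r\}$ and $B\subset\{1,\dots,d\}$, let $n(A,B)$ be the number of indices $i$ for which the face
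\[\Gamma_i^{A,B}=\{m\in\Gamma_i\mid \langle\nu_j,m\rangle=\nu_j(h_i)\text{ for }j\in A,\ \ m_b=0\text{ for }b\in B\}\]
is empty.

\begin{corollary}\label{newton}
For a nondegenerate system, \eqref{product} holds if and only if
\[n(A,B)<\#A+\#B\qquad\text{for all }A\neq\emptyset\text{ and all }B.\]
Suppose that this is the case, that the $h_i$ lie in $\m^2$, that each $\Gamma_i$ meets all coordinate axes, and that $\nu$ contains the normals of the compact facets of all $\Gamma_i$. Then $\cP^\nu_V$ determines $\Gamma_1,\dots,\Gamma_k$, up to their order and a common permutation of the coordinates.
\end{corollary}

\begin{proof}
Put $c_B=\#B+k-n(A,B)$. The set $Z_A\cap\{x_b=0,\ b\in B\}$ contains the origin and is given by $c_B$ equations, so $\operatorname{codim}Z_A\leq c_B$. On the other hand, each nonempty $\Gamma_i^{A,B}$ is the face of $\Gamma_i$ on which the positive weight $\sum_{j\in A}\langle\nu_j,m\rangle+\sum_{b\in B}m_b$ is minimal. By nondegeneracy, the part of $Z_A$ where $x_b=0$ exactly for $b\in B$ is empty or has codimension $c_B$ in $\C^d$. Hence $\operatorname{codim}Z_A=\min_Bc_B$, and \eqref{hamm} becomes the stated condition.

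Under the further hypotheses $\Gamma_i=\{m\geq0\mid\sum_b m_bw_b\geq q_i\}$. As $h_i\in\m^2$, this set contains no unit vector, so $q_i\neq w_b$ for all $i,b$. A power series has at most one expression $\prod_{v}(1-t^v)^{a_v}$. Therefore $\prod_i(1-t^{q_i})/\prod_b(1-t^{w_b})$ determines the $q_i$ and the $w_b$ up to order.
\end{proof}

No formula in terms of Newton polyhedra can cover all nondegenerate complete intersections, as we now show.

\begin{example}
Let $L\subset\C^6$ be the plane parametrised by $x_b=\alpha-\lambda_b\beta$, with distinct $\lambda_1,\dots,\lambda_6$. Let $h_1,\dots,h_4$ be a general basis of the linear forms vanishing on $L$. All minors of their matrix are nonzero, so they are nondegenerate. Let $h_5$ be a general linear combination of the monomial generators of
\[\mathfrak b=(x_1x_2,\,x_3x_4,\,x_5x_6)+\m^3.\]
By Bertini's theorem $h_1,\dots,h_5$ is nondegenerate. It defines a curve $V$, and its Newton polyhedra do not depend on $\lambda$. Let $\nu$ contain the normals of their compact facets.

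The only lattice points of degree two in $\Gamma_5$ are three vertices, so $\mathfrak b=M(q_5)$. Hence $\ell_V(q_5)=6-\rho$, where $\rho$ is the rank of the three binary quadrics $x_1x_2$, $x_3x_4$, $x_5x_6$ on $L$. For general $\lambda$ we have $\rho=3$, and for $\lambda=(1,-1,2,-2,3,-3)$ we have $\rho=2$. By Lemma \ref{proj} the two Poincar\'e series differ. \hfill$\square$
\end{example}

\heading{3. Embedded filtrations for isolated hypersurface singularities}

Let $d\geq2$ and let $\pi:Y\to X$ be a projective modification with $Y$ smooth, which is an isomorphism outside $o$. Suppose that $\pi^{-1}(o)$ is a divisor with components $E_1,\dots,E_r$, and let $\nu_j$ be the order along $E_j$. We regard $Y$ as a projective scheme over $\OO$ and put
\[L_v=\OO_Y\Big(-\sum_jv_jE_j\Big),\qquad\text{so that}\quad H^0(Y,L_v)=M(v).\]
The strict transform $\tilde V$ is the schematic closure of $V\setminus\{o\}$ in $Y$. We write $\chi$ for the Euler characteristic of a coherent sheaf and $e$ for the topological one.

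\begin{lemma}\label{poly}
Let $L_a$ be ample. For any subspace $V$, the vector $a$ and the series $\cP^\nu_V$ determine $\chi(\tilde V\cap E_j,L_w)$ for all $j$ and all $w\in\Z^r$.
\end{lemma}

\begin{proof}
Let $v=ma+w$ with $m\gg0$. By Serre vanishing, $I(v)\to H^0(\tilde V,L_v)$ is surjective. Its kernel lies in the ideal of $\m$-power torsion of $\OO/\I$. This ideal has finite length, so it meets a high power of the maximal ideal only in $0$. The entries of $a$ are positive and the valuations are adic, so $I(v)$ lies in such a power. Hence $I(v)=H^0(\tilde V,L_v)$, and likewise for $v+\ee_j$.

A local equation of $E_j$ is a nonzerodivisor on $\tilde V$. Using Serre vanishing again, we obtain
\[\ell_V(v+\ee_j)-\ell_V(v)=\chi(\tilde V\cap E_j,L_{ma+w}).\]
The left side is given by Lemma \ref{proj}. The right side is a polynomial in $m$, which we evaluate at $m=0$.
\end{proof}

Now let $V=\{h=0\}$, where $h$ has an isolated critical point at $o$. By an \emph{embedded resolution} we mean a sequence of blowing-ups $Y=Y_r\to\dots\to Y_0=X$ with the following properties. The centre $Z_j\subset Y_{j-1}$ is smooth, connected and of codimension at least two. It lies over $o$, is contained in the strict transform of $V$, and has normal crossings with the exceptional divisor. On $Y$, the strict transform $E_0=\tilde V$ is smooth and $E_0+\dots+E_r$ has normal crossings. Here $E_j$ denotes the divisor created by the $j$-th blowing-up and also its strict transforms. Such resolutions exist by Hironaka's theorem; see \cite{BM}.

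In this section $q=\nu(h)=(q_1,\dots,q_r)$. Write $K_{Y/X}=\sum k_jE_j$, and put $q_0=1$, $k_0=0$. For $I\subset\{0,\dots,r\}$, let $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$. The zeta function of monodromy \cite{AC} and the local topological zeta function \cite{DL} are
\begin{equation}\label{zeta}
\zeta_h(t)=\prod_{j=1}^r(1-t^{q_j})^{-e(E_j^\circ)},\qquad
Z_{\rm top}(s)=\sum_{I\not\subset\{0\}}\frac{e(E_I^\circ)}{\prod_{i\in I}(q_is+k_i+1)}.
\end{equation}

\begin{theorem}\label{hyp}
Let $\nu_1,\dots,\nu_r$ be the valuations of an embedded resolution of an isolated hypersurface singularity $V\subset\C^d$, numbered in order of appearance. For every $d$, the series $\cP^\nu_V$ determines all $q_j$, all $k_j$ and $P^\nu_X$. If $d\leq4$, it also determines $e(E_I^\circ)$ for all $I\not\subset\{0\}$, and hence $\zeta_h$ and $Z_{\rm top}$.
\end{theorem}

\begin{proof}
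Take two resolved germs in $\C^d$ with the same series. We call a quantity \emph{known} if it is the same for both.

\smallskip\noindent\emph{Step 1: the numerical data.} Let $c_j$ be the codimension of $Z_j$ and $S_j=\{1\leq i<j\mid Z_j\subset E_i\}$. Let $\mu_j\geq1$ be the multiplicity of the strict transform of $V$ at a general point of $Z_j$. We show by induction on $j$ that these data are known, and that some $a\in\Z^j$ gives an ample $L_a$ on both varieties $Y_j$. For $j=0$ there is nothing to prove.

Write $Z,c,\mu$ for $Z_j,c_j,\mu_j$. Let $\J$ be the ideal sheaf of $Z$ and $\cC=\J/\J^2$. For $v\in\Z^{j-1}$ put $s(v)=\sum_{i\in S_j}v_i$. With $q'=(q_1,\dots,q_{j-1})$ and $k'=(k_1,\dots,k_{j-1})$ we have
\begin{equation}\label{rec}
q_j=s(q')+\mu,\qquad k_j=s(k')+c-1.
\end{equation}
We use the ideals and Hilbert functions for $\nu_1,\dots,\nu_j$ only; $\ell_V$ is known by Lemma \ref{proj}. We have
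\[M(v,s(v)+n)=H^0(Y_{j-1},\J^nL_v),\]
where $\J^n$ is the unit ideal for $n\leq0$. For $W=X$ or $W=V$ put
\[D_W(v,n)=\ell_W(v,s(v)+n+1)-\ell_W(v,s(v)+n).\]
Then $D_X(v,n)=0$ for $n<0$. Let $a$ be ample on both varieties $Y_{j-1}$. For fixed $w$ and $n\geq0$, Serre vanishing gives
\[D_X(ma+w,n)=\chi(Z,\operatorname{Sym}^n\cC\otimes L_{ma+w})\qquad(m\gg0).\]
By Theorem \ref{main} we have $\ell_V=(1-t^{(q',q_j)})\ell_X$, and so
\[D_V(v,n)=D_X(v,n)-D_X(v-q',n-\mu).\]

Since $\mu\geq1$, we get $D_V(ma,n)=0$ for $n<0$ and $D_V(ma,0)=\chi(Z,L_{ma})>0$ for $m\gg0$. Thus $m\,s(a)$ is the least integer $n'$ with $\ell_V(ma,n'+1)\neq\ell_V(ma,n')$, and $s(a)$ is known. Ampleness is an open condition, so the common ample vectors span $\mathbb Q^{j-1}$. Hence $s$, $S_j$ and $D_V$ are known.

The polynomial $\chi(Z,L_{ma})$ has degree $d-c$ in $m$, so $c$ is known. As $m\to\infty$, the quotient $D_V(ma,n)/D_V(ma,0)$ tends to the rank $\binom{n+c-1}{c-1}$ of $\operatorname{Sym}^n\cC$ if $0\leq n<\mu$. For $n=\mu$ it tends to this rank minus one. So $\mu$ is known. Finally, $(ma,m\,s(a)+1)$ is ample on both varieties $Y_j$ for $m\gg0$. This completes the induction.

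By \eqref{rec} all $q_j$ and $k_j$ are known, and so is $P^\nu_X=\cP^\nu_V/(1-t^q)$.

\smallskip\noindent\emph{Step 2: strata of dimension at most two.} Apply Lemmas \ref{proj} and \ref{poly} to the zero ideal. They show that $\chi(E_i,L_v)$ is known on every $Y_j$, for $1\leq i\leq j$ and all $v$. We have $\OO(-E_i)=L_{\ee_i}$, and on $Y_r$ also $\OO(-E_0)\cong L_{-q}$. Let $I\not\subset\{0\}$, where the index $0$ is allowed only on $Y_r$. The Koszul complex shows that $\chi(E_I,L_v)$ is known for all $v$. By adjunction, the canonical bundle $\omega$ of $E_I$ is the restriction of $L_\kappa$ for a known vector $\kappa$.

If $E_I$ has dimension $0$ or $1$, then $e(E_I)$ is $\chi(\OO_{E_I})$ or $2\chi(\OO_{E_I})$ respectively. In dimension $2$, Noether's formula and Riemann--Roch give
\[e(E_I)=12\chi(\OO_{E_I})-c_1(\omega)^2=13\chi(\OO_{E_I})-\chi(\omega^{\otimes2}).\]
So $e(E_I)$ is known whenever $d-\#I\leq2$.

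\smallskip\noindent\emph{Step 3: the divisors, for $d=4$.} We follow $e(E_i)$, $i\geq1$, through the blowing-ups. On $Y_1$ we have $E_1=\PP^3$. Let $j\geq2$. By Step 2 the numbers $e(E_i\cap E_j)$ on $Y_j$ are known for $1\leq i<j$. As $Z_j$ lies over $o$, we can choose $l\in S_j$. Then $E_j$ is a $\PP^{c_j-1}$-bundle and $E_l\cap E_j$ is a $\PP^{c_j-2}$-bundle over $Z_j$. Hence, on $Y_j$,
\[e(E_j)=\frac{c_j}{c_j-1}\,e(E_l\cap E_j).\]
An earlier divisor $E_i$ is blown up along $Z_j\cap E_i$. If this centre is nonempty, its codimension $c'$ in $E_i$ is $c_j-1$ for $i\in S_j$ and $c_j$ otherwise. So $e(E_i)$ increases by the known number $(1-1/c')\,e(E_i\cap E_j)$.

For $d\leq4$ all $e(E_I)$ with $I\not\subset\{0\}$ are now known on $Y$. Inclusion-exclusion gives the $e(E_I^\circ)$, and \eqref{zeta} gives the two zeta functions.
\end{proof}

For a general element of a primary ideal in two variables, the Rees valuations of the ideal already suffice \cite[Section 3]{L}. In three variables they do not.

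\begin{example}
Let $f(x,y,z)$ define a smooth or an irreducible nodal cubic, and let $h$ be general in $\mathfrak a=(f)+\m^4$. Write $\OO=\C\{x,y,z,w\}/(w-f)$ and use the weights $(1,1,1,4)$. The graded ring $\C[x,y,z,w]/(f)$ is a domain, so we obtain a valuation $\nu$. Since $M(4n)=\mathfrak a^n$ for all $n\geq1$, it is the only Rees valuation of $\mathfrak a$. In both cases $\cP^\nu_V=(1-t^4)P^\nu_X=(1-t^3)/(1-t)^3$. But $h$ is of type $T_{3,3,3}$ or $T_{3,3,4}$, with Milnor number $8$ or $9$, so the zeta functions differ. \hfill$\square$
\end{example}

\heading{4. Embedded filtrations for singularities with a toric resolution}

Let $\Sigma$ be a regular projective subdivision of $\mathbb R^d_{\geq0}$ whose new rays $\nu_1,\dots,\nu_r$, $r\geq1$, all lie in the interior. The toric modification $\pi:Y\to X$ is of the kind considered in Lemma \ref{poly}. Let $V$ be given by an ideal $\I$, and let $f$ be a function on $V$ vanishing at $o$.

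\begin{definition}
The fan $\Sigma$ \emph{resolves $(V,f)$ with multiplicities} $N\in\Z^r_{>0}$ if $\tilde V$ is smooth of pure dimension $n\geq1$ and
\[\operatorname{div}(f\circ\pi|_{\tilde V})=F_0+\sum_{j=1}^rN_jF_j,\qquad F_j=E_j\cap\tilde V\quad(j\geq1),\]
where $F_0,\dots,F_r$ are smooth divisors, possibly empty or disconnected, that meet transversally.
\end{definition}

\noindent Such a fan exists when the equations of $V$ together with $f$ form a nondegenerate system whose Newton polyhedra meet all axes \cite{O}, whether or not the condition of Corollary \ref{newton} holds. For toric resolutions of varieties that are not complete intersections, see \cite{AGS,T}. By \cite{AC}, the zeta function of monodromy of $f$ on $(V,o)$ is
\[\zeta_f(t)=\prod_{j=1}^r(1-t^{N_j})^{-e(F_j^\circ)},\qquad F_j^\circ=F_j\setminus\bigcup_{i\neq j}F_i .\]
Let $V_b$ be the subspace given by $\I^b$.

\begin{theorem}\label{toric}
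Suppose that $\Sigma$ resolves $(V,f)$ with multiplicities $N$, and let $n=\dim V$. Then $\Sigma$, $N$, $n$ and the series
\[\cP^\nu_{V_b},\qquad 1\leq b\leq\lceil n/2\rceil,\]
determine $\zeta_f$. For every $n\geq3$ this becomes false if $\lceil n/2\rceil$ is replaced by $\lceil n/2\rceil-1$.
\end{theorem}

\begin{proof}
Put $c=\lceil n/2\rceil-1=\lfloor(n-1)/2\rfloor$. Let $\J$ be the ideal sheaf of $\tilde V$ and $\cC=\J/\J^2$. The sheaves $\J^b/\J^{b+1}=\operatorname{Sym}^b\cC$ are locally free on $\tilde V$. Hence $\J^b$ defines the strict transform of $V_b$, and
\[\chi(\tilde V_{b+1}\cap E_j,L_v)-\chi(\tilde V_b\cap E_j,L_v)=\chi(F_j,\operatorname{Sym}^b\cC\otimes L_v),\]
where $\tilde V_0=\emptyset$. The fan provides an ample vector, so by Lemma \ref{poly} these numbers are determined for $0\leq b\leq c$. On $\tilde V$ we have $\OO(-F_j)=L_{\ee_j}$ and $\OO(-F_0)\cong L_{-N}$. Put $F_I=\bigcap_{i\in I}F_i$. By the Koszul complex, the numbers
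\begin{equation}\label{sym}
\chi(F_I,\operatorname{Sym}^b\cC\otimes L_v),\qquad I\not\subset\{0\},\quad 0\leq b\leq c,\quad v\in\Z^r,
\end{equation}
are determined.

The strict transform of $\{x_l=0\}$ has ideal sheaf isomorphic to $L_{-\nu(x_l)}$. The toric Euler sequence and the conormal sequences therefore give, in the Grothendieck ring of $F_I$,
\[[\Omega^1_{F_I}]=\xi-[\cC],\qquad
\xi=\sum_{l=1}^d[L_{-\nu(x_l)}]+\sum_{j=1}^r[L_{\ee_j}]-r-\sum_{i\in I}[\OO(-F_i)].\]
Taking exterior powers, we find
\[[\Omega^p_{F_I}]=\sum_{b=0}^p(-1)^b\,\lambda^{p-b}(\xi)\,[\operatorname{Sym}^b\cC].\]
Each $\lambda^{p-b}(\xi)$ is an integral combination of classes $[L_v]$ that depends only on $\Sigma$, $N$ and $I$. So \eqref{sym} determines $\chi(\Omega^p_{F_I})$ for $p\leq c$. In the sum $e(F_I)=\sum_p(-1)^p\chi(\Omega^p_{F_I})$, the terms for $p$ and for $\dim F_I-p$ are equal by Serre duality. As $\dim F_I\leq n-1\leq2c+1$, all terms are determined. Inclusion-exclusion now gives the $e(F_j^\circ)$, and hence $\zeta_f$.

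\smallskip
We turn to optimality. Write $n-1=2c+\epsilon$ with $c\geq1$ and $\epsilon\in\{0,1\}$. For a smooth projective variety $Z$ with a very ample bundle $\OO(1)$, put
\[\Phi_Z(y,m)=\sum_p\chi(Z,\Omega_Z^p(m))\,y^p .\]
This is additive for disjoint unions and multiplicative for Segre products, and $e(Z)=\Phi_Z(-1,0)$. We start from the two surfaces of Pinkham's example \cite{P},
\[A=(\PP^2,\OO(2)),\qquad B=(\PP^1\times\PP^1,\OO(1,2)).\]
For both, the coefficients of $y^0$ and $y^2$ are $(m+1)(2m+1)$ and $(m-1)(2m-1)$. The coefficient of $y$ is $4m^2-1$ for $A$ and $4m^2-2$ for $B$. Thus $\Phi_A-\Phi_B=y$.

Consider the $2^c$ products $T_1\times\dots\times T_c\times(\PP^1)^\epsilon$ with $T_i\in\{A,B\}$. Let $Z$ be the disjoint union of those with an even number of factors $B$, and $Z'$ the disjoint union of the others. Embed both in one $\PP^{d-1}$, placing the components in disjoint linear subspaces. Then
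\begin{equation}\label{diff}
\Phi_Z-\Phi_{Z'}=y^c\big(m+1+(m-1)y\big)^\epsilon .
\end{equation}
The conormal bundle of $Z$ has class $d[\OO(-1)]-1-[\Omega^1_Z]$. Its $i$-th symmetric power is therefore a universal combination of classes $[\Omega^p_Z(m)]$ with $p\leq i$. By \eqref{diff}, the $b$-th powers of the ideal sheaves of $Z$ and $Z'$ have the same Hilbert polynomial for $b\leq c$.

Let $\mathfrak a$ and $\mathfrak a'$ be the homogeneous ideals of $Z$ and $Z'$. Let $V$ and $V'$ be given by the truncations $\mathfrak a_{\geq s}$ and $\mathfrak a'_{\geq s}$, with $s\gg0$. We have $(\mathfrak a_{\geq s})^b=(\mathfrak a^b)_{\geq bs}$. For $b\leq c$, the Hilbert function of this ideal is zero in degrees below $bs$ and equals the Hilbert polynomial from there on. The same holds for $\mathfrak a'$. Let $\Sigma$ define the blowing-up of the origin, so that the Poincar\'e series are ordinary Hilbert series. Then $\cP^\nu_{V_b}=\cP^\nu_{V'_b}$ for $1\leq b\leq c$.

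Let $f$ be a general linear form, with hyperplane sections $Z_0\subset Z$ and $Z_0'\subset Z'$. The fan $\Sigma$ resolves $(V,f)$ and $(V',f)$ with $N=1$. The zeta functions are $(1-t)^{-e(Z\setminus Z_0)}$ and $(1-t)^{-e(Z'\setminus Z'_0)}$. The conormal sequence of $Z_0\subset Z$ gives
\[\Phi_{Z_0}(y,m)+y\,\Phi_{Z_0}(y,m-1)=\Phi_Z(y,m)-\Phi_Z(y,m-1),\]
which determines $\Phi_{Z_0}$ by induction on the power of $y$. With \eqref{diff} we obtain $\Phi_{Z_0}-\Phi_{Z'_0}=\epsilon y^c$. Hence
\[e(Z\setminus Z_0)-e(Z'\setminus Z'_0)=(-1)^c(2^\epsilon-\epsilon)=(-1)^c,\]
and the two zeta functions differ.
\end{proof}

\begin{remark}
The spaces used for optimality have an embedded point at $o$, and they are reducible for $n\geq5$. For $n=3,4$ one can take instead the normal cones over $A\times(\PP^1)^\epsilon$ and $B\times(\PP^1)^\epsilon$. Both have Hilbert function $(m+1)^{1+\epsilon}(2m+1)$.
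\end{remark}

\end{document}
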